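\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ctheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\bM}{\mathbf M}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
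\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Trivializing the circle in the modular operad of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a homotopy trivialization of the circle turns the modular operad of framed surfaces into the full Deligne--Mumford modular operad. The equivalence concerns homotopy types of moduli stacks and covers all stable curves, including those with non-separating nodes and those without marked points. Trivializing only the $r$-th power of the Dehn twist produces the moduli stacks of $r$-twisted curves. We prove the same statements for properads, closed surfaces included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A modular operad is a collection of operations whose legs can be glued in pairs. No leg is singled out as an output, and two legs of the same operation may be glued to each other. There are two basic geometric examples. In the modular operad $\Fr$ of \emph{framed surfaces}, the operations are surfaces with parametrized boundary, and one glues boundary circles. In the \emph{Deligne--Mumford modular operad} $\DM$, the operations are the points of the stacks $\Mb_{g,n}$, and one glues marked points to form nodes.

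If we choose an output and glue only along rooted trees, we get ordinary operads. These are related by the following result, where $\Ann\simeq S^1$ is the monoid of annuli and $\DM^{\mathrm{tree}}$ consists of the curves whose dual graph is a tree.

\begin{ctheorem}[Drummond-Cole \cite{DC} in genus $0$, Oancea--Vaintrob \cite{OV}]
The homotopy pushout of operads $\pt\leftarrow\Ann\to\Fr$ is $\DM^{\mathrm{tree}}$.
\end{ctheorem}

(The disc requires a convention here; see Remark~\ref{rmk:disc}.) The geometric reason is that the smooth curves near a one-nodal curve are parametrized, in the normal direction, by a punctured disc. The loop around the puncture is a Dehn twist, and trivializing the circle fills in the puncture. This does not depend on whether the node is separating.

In this paper we prove the statement for the whole modular operad. We also allow the puncture to be filled by an orbifold point. For $r\ge1$, let $\DM^{[r]}$ be the modular operad of stable curves equipped with $r$-th roots of the smoothing parameters of the nodes and of the tangent lines at the marked points (\S\ref{sec:roots}). These root stacks are a form of the moduli of twisted curves \cite{AV,Chi}, and $\DM^{[1]}=\DM$.

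Write $P^{\un}$ for the \emph{unstable part} of a modular operad $P$, which consists of the genus $0$ operations with one or two legs. The two unstable spaces are $(\pt,S^1)$ for $\Fr$, and $(\pt,B\mu_r)$ for $\DM^{[r]}$. We denote $\DM^{\un}$ simply by $\pt$. We call a modular operad \emph{disc-free} if the genus $0$ operations with one leg are left out of the structure. Stacks are regarded as spaces through their homotopy types.

\begin{theorem}\label{thm:main}
For every $r\ge1$ there is a canonical pushout square in the $\infty$-category of modular operads
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\Fr^{\un}\ar[r]\ar[d]&\Fr\ar[d]\\
\DM^{[r],\un}\ar[r]&\DM^{[r]}.}}
\end{equation}
In particular, the homotopy pushout of $\pt\leftarrow\Fr^{\un}\to\Fr$ is $\DM$. Its component in genus $g$ with $n$ legs is the homotopy type of the stack $\Mb_{g,n}$ whenever $2g-2+n>0$, including when $n=0$.

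Likewise, $\DM^{[r]}$ is the homotopy pushout of $B\mu_r\leftarrow\Ann\to\Fr$ in disc-free modular operads.
\end{theorem}

\begin{theorem}\label{thm:prop}
For every $r\ge1$, the square \eqref{eq:square} is also a pushout of properads, where the operations without inputs and outputs are retained in all genera $g\ge2$. It is a pushout of operads if $\DM^{[r]}$ is replaced by its tree-like part. Both statements have disc-free versions.
\end{theorem}

Let $R$ be a commutative ring. The chain functor from spaces to the derived $\infty$-category $D(R)$ is a symmetric monoidal left adjoint, so it induces a left adjoint on modular operads. Theorem~\ref{thm:main} therefore has the following consequence.

\begin{corollary}\label{cor:chains}
Let $f\colon C_*(\Fr;R)\to Q$ be a map of modular operads in $D(R)$. The space of extensions of $f$ to $C_*(\DM^{[r]};R)$ is equivalent to the space of extensions of $f^{\un}$ to $C_*(\DM^{[r],\un};R)$.\qed
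\end{corollary}

Take $r=1$, and let $Q$ be the endomorphism modular operad of a complex with a perfect symmetric pairing. The corollary then says that a chain-level cohomological field theory with flat unit is the same as a topological conformal field theory together with a trivialization of the circle action that is compatible with the pairing and the unit. This holds over any $R$.

\medskip
\noindent{\bf Motivation, history and previous results.}
Kontsevich proposed that a field theory with homotopically trivial circle action should extend over the Deligne--Mumford boundary, as a way to recover Gromov--Witten invariants from the Fukaya category; see the introductions of \cite{OV,Des}. In 2004 Costello announced a description of the Deligne--Mumford spaces as an operadic homotopy quotient \cite{Cos04}. His construction of enumerative invariants \cite{Cos09} avoids the compactification. The genus $0$ statement was proved algebraically in \cite{DCV,KMS} and topologically in \cite{DC}.

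Two results beyond \cite{OV} are closest to ours. Deshmukh \cite{Des} proved the case $r=1$ for properads in which every operation has at least one input or output, and he expected this restriction to be removable. The idea of putting the discs into the pushout is his. Tu \cite{Tu} treated modular operads at the level of rational homology: he identified the homology of an explicit ``Feynman compactification'' of the chains on $\Fr$ with $H_*(\DM;\mathbb Q)$.

Theorem~\ref{thm:main} is a statement about modular operads that holds at the level of spaces. It thus gives integral information and a universal property, which an isomorphism of homology operads does not. Theorem~\ref{thm:prop} confirms Deshmukh's expectation for closed stable curves, in our unital and genus-graded conventions. To our knowledge neither result has been proved before, and the case $r>1$ has not been considered.

\medskip
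\noindent{\bf Sketch of the proof.}
We replace $\Fr$ by the real oriented blow-ups of Kimura, Stasheff and Voronov \cite{KSV}, which are also used in \cite{Tu,Vai}. The whole square \eqref{eq:square} then lies over the stacks $\Mb_{g,n}$. A pushout of modular operads is a colimit over a category of labeled graphs. A formal argument removes all graphs containing discs. Over a small chart of $\Mb_{g,n}$, the remaining diagram is a product with one factor for each node and each marked point. The factor of a node reduces to the pushout
\[
B\mu_r\longleftarrow S^1\longrightarrow[0,1)\times S^1,
\]
which is the homotopy type of the orbifold disc $[\D/\mu_r]$. We conclude by descent. Arguing locally over the moduli space is in the spirit of \cite{EG,OV,Des}. The product decomposition takes the place of the spaces of seams in the last two papers.

\medskip
\noindent{\bf Structure of the paper.}
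In \S\ref{sec:operads} we describe pushouts of modular operads and deal with discs. In \S\ref{sec:surfaces} we construct the square \eqref{eq:square}. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof} and Theorem~\ref{thm:prop} in \S\ref{sec:prop}. Appendix~\ref{app} contains the descent statement for stacks.

\section{Modular operads and topology}\label{sec:operads}

We write $\cS$ for the $\infty$-category of spaces. All colimits are homotopy colimits. We use Quillen's Theorem~A in the following form \cite[Theorem 4.1.3.1]{HTT}: a functor $u\colon\cC\to\cD$ is cofinal if all the categories $d/u$ are weakly contractible. In particular, right adjoints are cofinal.

\subsection{Graphs and modular operads}
A \emph{type} is a pair $t=(g,I)$ of an integer $g\ge0$ and a finite set $I$, other than $(0,\emptyset)$ and $(1,\emptyset)$. The two excluded pairs have no stable curves, and cannot be glued to anything. Put $\chi(t)=2g-2+|I|$. We call $t$ \emph{stable} if $\chi(t)>0$, \emph{annular} if $\chi(t)=0$, and a \emph{disc} if $\chi(t)=-1$.

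Let $t_v=(g_v,H_v)$, $v\in V$, be a finite family of types, and let $H=\bigsqcup H_v$. A \emph{graph} of type $(g,I)$ with these vertices is a partition of $H\sqcup I$ into pairs. Pairs inside $H$ are \emph{edges}, and pairs meeting both $H$ and $I$ are \emph{legs}. If $V\ne\emptyset$, we require that no block lie inside $I$, that the graph be connected, and that $g=b_1+\sum g_v$. If $V=\emptyset$, we require that $g=0$ and that $I$ be a single block. We always have $\chi(t)=\sum\chi(t_v)$.

A \emph{graph with caps} is defined in the same way, except that blocks with one element, called \emph{caps}, are also allowed.

Substituting graphs into vertices defines an operad $\bM$ in sets, whose colours are the types and whose operations are the graphs. No loop without vertices can arise, because $(1,\emptyset)$ is excluded. Graphs with caps form an operad $\bM^{\mathrm{cap}}$. We let $\bM^\circ\subset\bM$ be the full suboperad on the types that are not discs.

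\begin{definition}
A \emph{modular operad} is an object of the $\infty$-category $\Alg_{\bM}(\cS)$. A \emph{disc-free modular operad} is an object of $\Alg_{\bM^\circ}(\cS)$.
\end{definition}

This is the homotopy coherent form of the notion of Getzler and Kapranov \cite{GK}, with unstable operations and an identity added. See \cite{Ste} for another approach. Coherent algebras are needed because the symmetric groups do not act freely on $\bM$: consider two vertices of genus $1$ joined by an edge.

A graph all of whose vertices are unstable has unstable type. Hence every modular operad $P$ has a sub-modular operad $P^{\un}$, which agrees with $P$ in unstable types and is empty in stable types.

\subsection{Pushouts}
Let $\mathbf O$ be an operad in sets, such as one of the above, and let $J$ be a poset. For a colour $t$ we define a category $\cG_t(\mathbf O,J)$.
\begin{itemize}
\item An object is an operation (graph) $\Gamma$ of type $t$ with a label $j_v\in J$ at each vertex.
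\item A morphism $\Gamma\to\Gamma'$ consists of a map $\varphi\colon V\to V'$ with $j_v\le j'_{\varphi(v)}$ and, for each $v'\in V'$, a graph $\Gamma_{v'}$ of type $t_{v'}$ with vertex set $\varphi^{-1}(v')$. Substituting the $\Gamma_{v'}$ into $\Gamma'$ must give $\Gamma$.
\end{itemize}
A diagram $X\colon J\to\Alg_{\mathbf O}(\cS)$ determines a functor on this category,
\[
F(\Gamma)=\prod_{v\in V}X_{j_v}(t_v).
\]

\begin{lemma}\label{lem:formula}
A cocone $X\to Q$ is a colimit in $\Alg_{\mathbf O}(\cS)$ if and only if the map $\colim_{\cG_t(\mathbf O,J)}F\to Q(t)$ is an equivalence for every $t$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.4.3.18]{HA}, $J$-diagrams of $\mathbf O$-algebras are algebras over the operad $\mathbf O_J$ with colours $(t,j)$, whose operations are those of $\mathbf O$ for which all input labels are at most the output label. The constant diagram functor is restriction along $\mathbf O_J\to\mathbf O$. Its left adjoint is operadic left Kan extension \cite[\S3.1.3]{HA}. The value of this extension at $t$ is the colimit over the category of active maps to $t$ from tuples of colours of $\mathbf O_J$. That category is $\cG_t(\mathbf O,J)$.
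\end{proof}

From now on $\Lambda$ is the poset $b>a<c$, which indexes pushouts.

\subsection{Removing the discs}
The next result is formal. A related statement about operads with one nullary operation is proved in \cite{FTW}. Our argument is a Reedy-type induction.

\begin{proposition}\label{prop:discs}
Let $X_b\leftarrow X_a\to X_c$ be a diagram of modular operads with a cocone to $Q$. Assume that all four are contractible in disc types. If the square is a pushout of disc-free modular operads, then it is a pushout of modular operads.
\end{proposition}

\begin{proof}
{\it Step 1. We may work with caps.}
Let $E$ be the free modular operad on one point of disc type. The capped graph without vertices lifts the restriction functor to a functor
\[
\Alg_{\bM^{\mathrm{cap}}}(\cS)\longrightarrow\Alg_{\bM}(\cS)_{E/}.
\]
Both sides are monadic over families of spaces indexed by types. On a family $Y$, the first monad is the colimit of $\prod Y(t_v)$ over the groupoid of graphs with caps. The second is the analogous colimit over the groupoid of graphs in which some disc vertices are marked by the generator of $E$. Replacing marked vertices by caps identifies the two groupoids. So the functor is an equivalence \cite[Corollary 4.7.3.16]{HA}.

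A point of $X_a$ of disc type lifts our square to the undercategory, whose pushouts are those of modular operads. We may therefore apply Lemma~\ref{lem:formula} with $\cG=\cG_t(\bM^{\mathrm{cap}},\Lambda)$.

If $t$ is not a disc, let $\cG'\subset\cG$ be the full subcategory of graphs without caps and without disc vertices. It equals $\cG_t(\bM^\circ,\Lambda)$. If $t$ is a disc, let $\cG'$ consist of the graph without vertices, on which $F$ is a point. It suffices to prove that $\colim_{\cG'}F\to\colim_{\cG}F$ is an equivalence. By additivity of $\chi$, every object outside $\cG'$ has a cap at a vertex or has a disc vertex.

\smallskip
{\it Step 2. A factorization system.}
Call a morphism a \emph{contraction} if $\varphi$ is surjective. Call it an \emph{insertion} if its source is obtained from its target by deleting unstable vertices, that is, by substituting graphs without vertices. Deleting a disc vertex leaves a cap.

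A morphism factors through an insertion exactly when its image avoids the inserted vertices, and then it does so uniquely. Hence every morphism factors, uniquely and functorially, as a contraction followed by an insertion. Put
\[
d(\Gamma)=2\,\#\text{vertices}+\#\text{edges}+\#\text{caps}+\#\{v:j_v=a\}.
\]
Non-invertible contractions lower $d$, and non-invertible insertions raise it. A contraction out of an object of $\cG'$ has its target in $\cG'$, again by additivity of $\chi$. An insertion into an object of $\cG'$ has its source in $\cG'$.

\smallskip
{\it Step 3. Adding one object does not change the colimit.}
There are finitely many isomorphism classes for each value of $d$. We add those outside $\cG'$ one at a time, in order of increasing $d$. Let $\cY\supset\cG'$ be the full subcategory reached so far, and let $x$ be the next object. By Step~2, there is no insertion $x\to y$ and no contraction $y\to x$ with $y\in\cY$. Indeed, such a $y$ would satisfy $d(y)>d(x)$, so it would lie in $\cG'$, and then so would $x$.

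Suppose first that $x$ has a cap $\kappa$. By factorization, the non-invertible contractions out of $x$ form a coreflective subcategory of $x/\cY$. Such a contraction is described by the set $S$ of edges and caps that it absorbs and the labeling $j$ of its target. So this subcategory is equivalent to a poset. In that poset we have natural inequalities
\[
(S,j)\le(S\cup\{\kappa\},j)\ge(\{\kappa\},j_x),
\]
where $j_x$ is the labeling of $x$. Thus $x/\cY$ is weakly contractible, and $\cY\subset\cY\cup\{x\}$ is cofinal.

Suppose now that $x$ has no cap. Then it has a disc vertex. By factorization, the non-invertible insertions into $x$ form a reflective, hence cofinal, subcategory of $\cY/x$. Let $U$ be the set of unstable vertices of $x$. All insertions into $x$ form the cube of subsets of $U$. On this cube, $F$ is a constant factor times the product of the arrows $\pt\to X_{j_v}(t_v)$, $v\in U$. The arrow of a disc vertex is an equivalence, so the cube is cocartesian. This shows that $\colim_{\cY/x}F\simeq F(x)$. Hence $F|_{\cY\cup\{x\}}$ is left Kan extended from $\cY$.

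In both cases the colimit is unchanged. Passing to the union completes the proof.
\end{proof}

\section{Modular operads based on surfaces and curves}\label{sec:surfaces}

\subsection{Framed surfaces}
Let $\Fr(g,I)$ be the following groupoid. An object is a compact connected oriented surface of genus $g$, with an oriented parametrization of its boundary by $I\times S^1$. In annular types we also allow thin annuli, that is, circles with two parametrizations of opposite orientations. A morphism is a homotopy class of orientation-preserving equivalences in the $\infty$-category of spaces under $I\times S^1$. By the theorems of Dehn, Nielsen, Baer and Epstein, the automorphism group is the mapping class group relative to the boundary; see \cite{FM}.

A graph acts by gluing boundary circles along $\lambda\mapsto\lambda^{-1}$. Gluing is a homotopy colimit, so it is functorial and associative, and the identity is a thin annulus. This defines the modular operad $\Fr$. By Teichm\"uller theory, forgetting the complex structure identifies the homotopy types of the moduli of framed Riemann surfaces in \cite{OV,Des} with these groupoids, compatibly with gluing.

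\subsection{Stable curves and their special points}
Let $\Mb(t)$ be the stack of stable curves of type $t$ if $t$ is stable, and a point otherwise. We picture an unstable point as a sphere with one or two marked points. A graph acts by gluing and then stabilizing. This makes $\Mb$ an $\bM$-algebra in stacks, whose structure maps are composites of clutching and forgetful morphisms \cite{Knu}.

A \emph{special point} is a marked point or a node. Each special point $x$ of a stable curve determines, near that curve in $\Mb(t)$, a \emph{pair} $(L_x,s_x)$ consisting of a line bundle and a section.
\begin{itemize}
\item For a marked point, $L_x$ is the tangent line and $s_x=0$.
\item For a node, $L_x$ and $s_x$ are the line bundle and the canonical section of the branch of the boundary divisor along which $x$ persists. On this branch, $L_x$ is the tensor product of the two tangent lines at the node.
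\end{itemize}
If $R$ is a sphere with distinct points $q,q'$, there is a canonical symmetric isomorphism
\begin{equation}\label{eq:cancel}
T_qR\otimes T_{q'}R\cong\C,\qquad\partial_z\otimes\partial_w\mapsto1,
\end{equation}
where $z,w$ are coordinates vanishing at $q,q'$ with $zw=1$. Accordingly, we attach to an annular type the single pair $(\C,0)$. We attach no pair to a disc.

Consider a composition, and a special point $x$ of the result. The part of the glued curve that is contracted to $x$ is a point or a tree of spheres. It contains a unique \emph{chain} that joins the two sides of the node $x$, or joins the marked point $x$ to the rest of the curve. If the result is annular, we take the chain joining its two marked points. The contracted components that lie on no chain form \emph{tails}.

\begin{lemma}\label{lem:pairs}
The pullback of $(L_x,s_x)$ under a composition is canonically the tensor product of the pairs of the constituent curves that lie along the chain of $x$. These isomorphisms are compatible with substitution of graphs.
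\end{lemma}

\begin{proof}
Clutching the points $h,h'$ creates a node with pair $(L_h\otimes L_{h'},0)$ and preserves the other pairs. An annular vertex contributes the factor $(\C,0)$ to a pair whose section is already zero.

Forgetting a point $p$ affects the other pairs only when it contracts a sphere $R$ with special points $p,q,q'$. Use coordinates $z,w$ on $R$ as above. If $q$ and $q'$ are nodes with local equations $uz=t'$ and $wv=t''$, then the new node has equation $uv=t't''$. If $q$ is such a node and $q'$ is marked, then $u=t'w$, so $\partial_w=t'\partial_u$. In both cases we obtain $(L_x,s_x)\cong(L_q,s_q)\otimes(L_{q'},s_{q'})$. If $q$ and $q'$ are both marked, we use \eqref{eq:cancel}.

On each fibre, these isomorphisms cancel the tangent lines of contracted spheres by \eqref{eq:cancel}, and trivialize the lines of smoothed nodes by their sections. This description does not depend on the order of the operations, which proves the compatibility.
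\end{proof}

\subsection{Phases and roots}\label{sec:roots}
A \emph{phase} of a pair $(L,s)$ is a continuous choice of a closed real ray in $L$ containing $s$. An \emph{$r$-th root} of $(L,s)$ is a pair $(M,m)$ with an isomorphism $(M^{\otimes r},m^r)\cong(L,s)$. Phases and roots can be tensored. Where $s\neq0$, they exist and are unique up to unique isomorphism.

A phase determines a root. Indeed, it reduces the structure group of $L$ to $\mathbb R_{>0}$, and we take the nonnegative $r$-th roots of the transition functions and of $s$. This construction respects tensor products.

\begin{definition}
Let $K(t)$ be the topological stack of curves in $\Mb(t)$ with a phase of each of their pairs. Let $\DM^{[r]}(t)$ be the stack of curves with an $r$-th root of each of their pairs.
\end{definition}

For the pair $(\C,t)$ over the unit disc $\D$ with coordinate $t$, the space of phases is the real blow-up $\widetilde\D=[0,1)\times S^1$, and the stack of roots is $[\D/\mu_r]$. For the pair $(\C,0)$ we get $S^1$ and $B\mu_r$. In stable types, $K$ is the moduli space of \cite{KSV}.

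To compose, we tensor the phases or roots along each chain and discard those on tails. By Lemma~\ref{lem:pairs}, this gives maps of $\bM$-algebras in topological stacks
\[
K\longrightarrow\DM^{[r]}\longrightarrow\Mb.
\]
The homotopy type functor $\Pi$ of Appendix~\ref{app} preserves finite products, so it turns these into maps of modular operads.

\subsection{Comparison with framed surfaces}
The following comparison goes back to \cite{KSV}; see also \cite[Corollary 28]{Vai}. We give the argument because we need discs and closed surfaces.

\begin{proposition}\label{prop:K}
There is a canonical equivalence of modular operads $\Pi K\simeq\Fr$.
\end{proposition}

\begin{proof}
Let $C$ be a stable curve with phases. Take the real oriented blow-up of its normalization at all points above special points. At each node, identify the directions $u'$ and $u''$ when $u'\otimes u''$ is the given phase. At a marked point with phase $v$, parametrize the boundary circle by $\lambda\mapsto\lambda v$. The result is a framed surface $\Sigma(C)$. To $\nu\in S^1$ in annular type we assign the thin annulus in which $\lambda$ and $\lambda'$ are identified when $\lambda\lambda'\nu=1$. In disc type we take the standard disc.

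Near a node $uv=t$, the family $\Sigma(C)$ is modeled on the map
\[
(|u|,|v|,\arg u,\arg v)\longmapsto(|u||v|,\arg u+\arg v),
\]
and it is a topological fibre bundle \cite[Chapter X, \S9]{ACG}. We obtain a functor from the fundamental groupoid of $K(t)$ to $\Fr(t)$.

In stable types, $K(t)$ is an orbifold with corners, so it is equivalent to its interior. The interior classifies smooth curves with a tangent ray at each marked point. By Teichm\"uller theory it is aspherical, and our functor identifies its fundamental group with the mapping class group relative to the boundary. Hence $\Pi K(t)\simeq\Fr(t)$. This also holds in unstable types, where the two sides are points or circles.

It remains to treat compositions. The surface glued from the $\Sigma(C_v)$ maps to the surface of the composite curve as follows. First collapse the disc lying over each tail to a point. Then project the cylinder lying over each sphere of a chain radially to a circle. This map is a homotopy equivalence under the boundary. It is continuous in families by the local equations in the proof of Lemma~\ref{lem:pairs}. For an iterated composition, the composite of the collapse maps is the total collapse map. If the result is a disc, there is nothing to check, since $\Fr$ is contractible in that type. All the spaces involved are $1$-types, so no further coherence is required.
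\end{proof}

The square \eqref{eq:square} is defined by the map $\Fr\simeq\Pi K\to\Pi\DM^{[r]}$ and its unstable part.

\section{Proof of the main theorem}\label{sec:proof}

We consider the diagram of $\bM$-algebras in stacks
\[
X_a=K^{\un},\qquad X_b=\DM^{[r],\un},\qquad X_c=K,
\]
with its cocone to $\DM^{[r]}$. We omit $\Pi$ when taking colimits of stacks.

\subsection{The colimit at a marked point and at a node}\label{sec:words}
Let $\cW$ be the category of finite, possibly empty, words in the letters $a,b,c$. A morphism is an order-preserving map of the sets of positions that weakly increases labels in $\Lambda$. For a word $w$, let $X_w$ be the product of one copy of $S^1$ for each $a$ or $c$, and one copy of $B\mu_r$ for each $b$. Multiplication makes $w\mapsto X_w$ a functor. Let $\cW_0\subset\cW$ consist of the words without $b$.

For an annular type $t$, the category $\cG_t(\bM^\circ,\Lambda)$ is equivalent to $\cW$, and $F$ corresponds to $X$. This diagram does not change if we replace $X_c$ by $X_a$. Apply Lemma~\ref{lem:formula} to $X_b\leftarrow X_a=X_a$, whose colimit is $X_b$, and to $X_a=X_a$, indexed by $a<c$. We find that multiplication induces equivalences
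\begin{equation}\label{eq:words}
\colim_{\cW}X\simeq B\mu_r,\qquad\colim_{\cW_0}X\simeq S^1.
\end{equation}

We need three variants of $\cW$.
\begin{itemize}
\item $\cL$ consists of the words beginning with $c$, and the morphisms that preserve the first position.
\item $\cN'$ consists of the words of length at least $2$ that begin and end with $c$, and the morphisms that preserve both end positions.
\item $\cN$ is obtained from $\cN'$ by adding an object $s$, for ``smoothed''. It receives exactly one morphism from each word without $b$, and is involved in no other non-identity morphism.
\end{itemize}
We extend $X$ to $\cN$ by $X_s=\widetilde\D$. A word without $b$ maps to the boundary circle of $\widetilde\D$ by multiplication. This diagram has a cocone to $[\D/\mu_r]$. It is given on $X_s$ by taking the root of a phase, and on words by multiplying into the copy of $B\mu_r$ at the origin.

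\begin{lemma}\label{lem:words}
The maps $\colim_{\cL}X\to B\mu_r$ and $\colim_{\cN}X\to[\D/\mu_r]$ are equivalences.
\end{lemma}

\begin{proof}
The inclusion $\cL\to\cW$ has the left adjoint $w\mapsto cw$, so it is cofinal. The first claim follows from \eqref{eq:words}.

Similarly, $w\mapsto cwc$ is left adjoint to $\cN'\to\cW$. It is also left adjoint to $\cN'_0\to\cW_0$, where $\cN'_0=\cN'\cap\cW_0$. So the colimits over $\cN'$ and $\cN'_0$ are $B\mu_r$ and $S^1$.

A word that maps to a word without $b$ contains no $b$ itself. Hence the nerve of $\cN$ is the union of the nerve of $\cN'$ and the cone on the nerve of $\cN'_0$, with cone point $s$. Therefore $\colim_{\cN}X$ is the pushout of
\[
B\mu_r\longleftarrow S^1\longrightarrow\widetilde\D.
\]
The right arrow is an equivalence, and so is the inclusion of the origin $B\mu_r\to[\D/\mu_r]$.
\end{proof}

\subsection{The colimit over a chart}\label{sec:chart}
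Fix a stable type $t=(g,I)$. The functor $F$ on $\cG_t(\bM^\circ,\Lambda)$ takes values in stacks over $\Mb(t)$. It is empty on the graphs that have a stable vertex labeled $a$ or $b$. No other graph maps to these, so we may discard them without changing any of the colimits below. Let $\cG$ be the remaining full subcategory.

Let $W=\D^E\times\D^m$ be a polydisc, \'etale over $\Mb(t)$. We call $W$ a \emph{good chart} if $E$ is the set of edges of the dual graph $\Gamma_0$ of the central curve, and the boundary divisor has the branches $\{t_e=0\}$, $e\in E$, along which the corresponding nodes persist. Here the $t_e$ are the coordinates of $\D^E$. Good charts form a basis of every manifold \'etale over $\Mb(t)$ \cite[Chapter XI]{ACG}. A subscript $W$ denotes pullback to $W$.

\begin{proposition}\label{prop:local}
For every good chart $W$, the map
\[
\colim_{\Gamma\in\cG}F(\Gamma)_W\longrightarrow\DM^{[r]}(t)_W
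\]
is an equivalence.
\end{proposition}

\begin{proof}
{\it Step 1. The indexing category is a product.}
Deleting the annular vertices of $\Gamma\in\cG$ gives a stable graph $\bar\Gamma$. A morphism in $\cG$ induces a contraction of these stable graphs. The map $F(\Gamma)\to\Mb(t)$ factors through the clutching map of $\bar\Gamma$.

A point in the fibre of this clutching map over a curve is a contraction of the dual graph of that curve onto $\bar\Gamma$. Hence
\begin{equation}\label{eq:strata}
\Big(\prod_{v\in\bar\Gamma}\Mb(t_v)\Big)_W=\bigsqcup_{\gamma\colon\Gamma_0\to\bar\Gamma}\{t_e=0\text{ for }e\in E_\gamma\},
\end{equation}
where $\gamma$ runs over contractions and $E_\gamma\subset E$ is the set of edges that survive; see \cite[Chapter XII, \S10]{ACG}. Thus $F(\Gamma)_W$ splits into pieces $F(\Gamma,\gamma)$, naturally in $\Gamma$. Our colimit is the colimit of these pieces over the category $\cC$ of pairs $(\Gamma,\gamma)$.

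Orient each edge of $\Gamma_0$. Up to unique isomorphism, a pair $(\Gamma,\gamma)$ is given by the subset $E_\gamma$, together with the word of labels of the annular vertices along each surviving edge and each leg. Add a letter $c$ to such a word at each end where it meets a stable vertex. We get an object of $\cN'$ for each $e\in E_\gamma$, and an object of $\cL$ for each leg. To $e\notin E_\gamma$ we assign $s$.

A morphism acts on each edge and leg separately. It merges adjacent letters, raises labels and inserts letters, while preserving the ends that lie at stable vertices. It may also absorb an entire edge into a stable vertex. Since that vertex is labeled $c$, this is possible exactly when the word contains no $b$, and then in exactly one way. Therefore
\begin{equation}\label{eq:product}
\cC\simeq\cN^E\times\cL^I.
\end{equation}

\smallskip
{\it Step 2. The diagram is a product.}
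Trivialize $L_i$ over $W$ for $i\in I$. Trivialize $L_e$ so that $s_e=t_e$. Over $\{t_e=0\}$, trivialize the two tangent lines at the node $e$ so that the tensor product of the two trivializations is that of $L_e$.

Over the stratum in \eqref{eq:strata}, the phases at the stable vertices then consist of a point of $\widetilde\D$ over $t_e$ for each $e\notin E_\gamma$, two points of $S^1$ for each $e\in E_\gamma$, and one point of $S^1$ for each leg. These circles are the factors of the added letters $c$. If $(\Gamma,\gamma)$ corresponds to $((w_e),(w_i))$ under \eqref{eq:product}, we obtain
\[
F(\Gamma,\gamma)=\D^m\times\prod_{e\in E}X_{w_e}\times\prod_{i\in I}X_{w_i}.
\]
In the same trivializations,
\[
\DM^{[r]}(t)_W=\D^m\times[\D/\mu_r]^E\times(B\mu_r)^I.
\]
There are no discs in $\Gamma$, so composition just multiplies the phases and roots along each edge and leg. Hence the diagram and its cocone are the external product of those of \S\ref{sec:words}. Products of spaces commute with colimits in each variable, and Lemma~\ref{lem:words} completes the proof.
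\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:K} we may replace $\Fr$ by $\Pi K$. For the disc-free statement we check the criterion of Lemma~\ref{lem:formula}. In annular types it is \eqref{eq:words}. In stable types it holds over every good chart by Proposition~\ref{prop:local}, and hence globally by Lemma~\ref{lem:descent}. All four corners of \eqref{eq:square} are contractible in disc types, so Proposition~\ref{prop:discs} gives the statement with discs.
\end{proof}

\section{Operads and properads}\label{sec:prop}

Now mark each element of a type as an input or an output. \emph{Properads} are algebras over the operad of directed graphs without directed cycles. \emph{Operads} are algebras over its suboperad of rooted trees, in which each type has one output. Both notions are unital and graded by genus, and we still exclude $(0,\emptyset)$ and $(1,\emptyset)$. Forgetting directions lets us regard a modular operad as a properad or as an operad.

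The proof of Proposition~\ref{prop:discs} applies in both settings. In Step~1 we adjoin one generator for each kind of disc. In Steps~2 and~3, the vertices that can be deleted are the discs and the annuli with one input and one output. Neither deleting such a vertex nor absorbing a cap creates a directed cycle. It therefore suffices to treat the disc-free case.

\begin{proof}[Proof of Theorem~\ref{thm:prop} for operads]
Restrict $K$, $\DM^{[r]}$ and $\Mb$ to the open substacks of curves whose dual graph is a tree. This does not change the homotopy type of $K$, because the substack contains the interior. Every edge of $\Gamma_0$ now has a unique direction towards the output. So \eqref{eq:product} and the rest of \S\ref{sec:proof} hold unchanged.
\end{proof}

For properads, the absence of directed cycles is a global condition, which destroys the product decomposition. We show that it can be ignored.

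\begin{proof}[Proof of Theorem~\ref{thm:prop} for properads]
{\it Step 1. Signed words.}
The direction of an edge of $\Gamma$ is recorded by a sign on the corresponding gap between consecutive letters. A morphism of words induces a map of gaps in the opposite direction, and this map must preserve signs. We obtain signed categories $\cN^\pm$ and $\cL_i^\pm$. In the latter, the gap after the last letter has the sign of the leg $i$.

Words in which both outer gaps have prescribed signs form the category of Lemma~\ref{lem:formula} for an annular type. So \eqref{eq:words} holds for them, by the same argument. Give the sign $+$ to the outer gaps that lie beyond stable vertices. Then $w\mapsto cw$ and $w\mapsto cwc$ are again left adjoints, and Lemma~\ref{lem:words} holds for $\cL_i^\pm$ and $\cN^\pm$.

Over a good chart, the diagram is thus an external product on
\[
\cC^\pm=(\cN^\pm)^E\times\prod_{i\in I}\cL_i^\pm,
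\]
and its colimit is $\DM^{[r]}(t)_W$. What we need is the colimit over the full subcategory $\cC^{\mathrm{ac}}$ of graphs without directed cycles.

Let $\cZ\subset\cN^\pm$ consist of $s$ and of the words whose interior gaps carry both signs. A directed cycle cannot run through such a word. Hence
\[
\cZ^E\times\prod_{i\in I}\cL_i^\pm\subset\cC^{\mathrm{ac}}\subset\cC^\pm.
\]
We claim that $X\colon\cN^\pm\to\cS$ is left Kan extended from $\cZ$. Granting this, the product diagram is left Kan extended from the smallest of these three categories. The three colimits then agree, and we conclude by descent as before.

\smallskip
{\it Step 2. Proof of the claim.}
Let $w\notin\cZ$. By symmetry we may assume that all its interior gaps have sign $+$. We have $\cN^\pm/w=\prod_p\cD_p$, where $p$ runs over the positions of $w$ and $\cD_p$ is the category of subwords that can be merged into the position $p$. Let $j$ be the letter at $p$. This letter is a terminal object of $\cD_p$.

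Let $\cD_p^-\subset\cD_p$ consist of the subwords having an interior gap of sign $-$. Inside $\cD_p^-$, consider the subwords all of whose letters are $j$ and all of whose interior gaps have sign $-$. They form a reflective subcategory: the reflection merges letters across the gaps of sign $+$ and raises all labels to $j$. Passing to the set of interior gaps identifies this subcategory with $\Delta^{\mathrm{op}}$. On it, $X$ is the two-sided bar construction $B_\bullet(M,M,M)$ of the monoid $M$ attached to the letter $j$. Therefore
\begin{equation}\label{eq:bar}
\colim_{\cD_p^-}X\simeq M\simeq\colim_{\cD_p}X.
\end{equation}

The category $\cZ/w$ is the union over $p$ of the subcategories of $\prod_q\cD_q$ in which the $p$-th factor lies in $\cD_p^-$. Each of these contains every object that maps into it, so the nerve of the union is the union of the nerves. By \eqref{eq:bar}, the colimit over any intersection of one or more of them maps to $X_w$ by an equivalence. These intersections are indexed by the nonempty sets of positions, which form a contractible poset. Hence $\colim_{\cZ/w}X\simeq X_w$, as claimed.
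\end{proof}

\begin{remark}\label{rmk:disc}
The disc must either be omitted from $\Fr$ or be included in the left half of the pushout diagram, and we read \cite[Theorem 1.1]{OV} with one of these conventions. To see why, let $P$ be the pushout of the operads $\pt\leftarrow\Ann\to\Fr$, with the disc kept in $\Fr$. The disc is a homotopy fixed point of the circle, and the circle action on $P(0)$ is trivialized. This gives a map $BS^1\to P(0)$.

Let $\Fr$ act on the topological abelian group $Y=BS^1$ through the commutative operad. Trivializations of the resulting trivial circle action correspond to pointed maps $BS^1\to\mathrm{Aut}(Y)$. The map given by translations makes $Y$ a $P$-algebra for which the composite $BS^1\to P(0)\to Y$ is an equivalence. So the component of the disc in $P(0)$ is not contractible.
\end{remark}

\appendix
\section{Homotopy types of stacks}\label{app}

By an \emph{orbifold} we mean a topological stack that is locally the quotient of a manifold with corners by a finite group, not necessarily acting effectively. As in \cite[Appendix A]{OV}, its homotopy type is
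\[
\Pi Z=\colim_{[k]\in\Delta^{\mathrm{op}}}Z(\Delta^k).
\]
This functor preserves finite products, since $\Delta^{\mathrm{op}}$ is sifted. We use two standard facts.
\begin{enumerate}
\item If $Z_\bullet$ is the \v Cech nerve of an \'etale atlas of $Z$, then $\colim\Pi Z_\bullet\simeq\Pi Z$ \cite{Noo,CN}.
\item Let $T$ be a space and $(T_\beta)$ a diagram of open subsets indexed by a poset. If $\{\beta:y\in T_\beta\}$ is weakly contractible for every $y\in T$, then $\colim\Pi T_\beta\simeq\Pi T$ \cite[Theorem A.3.1]{HA}.
\end{enumerate}

\begin{lemma}\label{lem:descent}
Let $(Y_\alpha)\to Y$ be a cocone of orbifolds over a complex orbifold $B$. Suppose that every manifold \'etale over $B$ has a basis of open sets $W$ for which $\colim_\alpha\Pi(Y_\alpha)_W\to\Pi Y_W$ is an equivalence. Then $\colim_\alpha\Pi Y_\alpha\to\Pi Y$ is an equivalence.
\end{lemma}

\begin{proof}
Let $U$ be a manifold \'etale over $B$, with such a basis, and let $Z$ be an orbifold over $U$. The basis elements containing a given point form a cofiltered poset. Applying (2) to each term of the \v Cech nerve of an atlas of $Z$, and then (1), we get $\colim_W\Pi Z_W\simeq\Pi Z$. Since colimits commute with each other, the map $\colim_\alpha\Pi(Y_\alpha)_U\to\Pi Y_U$ is an equivalence.

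Now let $U_\bullet$ be the \v Cech nerve of an \'etale atlas of $B$. For an orbifold $Z$ over $B$, choose an atlas with \v Cech nerve $Z_\bullet$, and realize $\Pi(Z_\bullet\times_BU_\bullet)$ in the two possible orders. By (1), this gives $\colim_q\Pi Z_{U_q}\simeq\Pi Z$. The lemma follows by applying the previous paragraph to each $U_q$.
\end{proof}

\end{document}
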